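\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sy{{\mathcal S}}
\newcommand\Du{{\mathcal D}}
\newcommand\Err{{\mathcal E}}
\newcommand\Ball{{\mathcal B}}
\newcommand\jx{\langle x\rangle}

\begin{document}

\title[A short proof of blowup on a compact set]{A short proof of blowup on a prescribed compact set for a Schr\"odinger equation with nonlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35B44, 35B40}

\keywords{Nonlinear Schr\"odinger equation, finite-time blowup, blow-up set, Strichartz estimates}

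\begin{abstract}
We study the equation
\[
\partial_t u = i\Delta u + \lambda |u|^\alpha u
\]
on $\R^N$, with $\alpha>0$ and $\Re\lambda>0$. Cazenave, Han and Martel proved that if $(N-2)\alpha<4$, then every nonempty compact set $K$ is the blow-up set of an $H^1$ solution. We give a short proof of their theorem, which also applies when $(N-2)\alpha=4$. We start from a solution of the ODE $u'=\lambda|u|^\alpha u$ whose blow-up time is a function of $x$ vanishing to infinite order on $K$, and we correct its logarithm by an explicit formula. One application of the contraction principle then yields an exact solution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Schr\"odinger equation with a source term
\begin{equation}\label{NLS}
\partial_t u = i\Delta u+\lambda|u|^\alpha u
\end{equation}
on $\R^N$, $N\ge1$, where $\Re\lambda>0$ and
\begin{equation}\label{alpha}
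\alpha>0,\qquad (N-2)\alpha\le4 .
\end{equation}
After multiplying $u$ by a positive constant, we have
\begin{equation}\label{lambda}
\lambda=1+i\mu,\qquad \mu\in\R .
\end{equation}

When $\alpha<2/N$, no nonzero solution is both global and bounded in $H^1$, see~\cite{CCDW}. Solutions that blow up in finite time were constructed in~\cite{CMZ1} for $\lambda=1$ and $\alpha\ge2$, and in~\cite{KM} for $\alpha>1$ and $(\alpha+2)\Re\lambda\ge\alpha|\lambda|$. Cazenave, Han and Martel~\cite{CHM} removed these restrictions in the whole subcritical range $(N-2)\alpha<4$, and showed that the blow-up set can be any nonempty compact set. Liu and Zhang adapted that construction to $H^2$ solutions when $(N-4)\alpha<4$ and $\Re\lambda>\frac\alpha2|\Im\lambda|$, see~\cite{LZ1}, and to a fourth-order equation, see~\cite{LZ2}.

Our purpose is to give a simpler proof of~\cite[Theorem~1.1]{CHM}, which is the case $(N-2)\alpha<4$ of the following statement.

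\begin{thm}\label{main}
Assume~\eqref{alpha} and~\eqref{lambda}. For every nonempty compact set $K\subset\R^N$, there are $T>0$ and a solution $u\in C((-T,0),H^1(\R^N))$ of~\eqref{NLS} with the following properties.
\begin{enumerate}[{\rm (i)}]
\item\label{m1} For all $x_0\in K$ and $\rho>0$,
\[
\lim_{t\uparrow0}\|u(t)\|_{L^2(|x-x_0|<\rho)}=\infty .
\]
\item\label{m2} For every open set $V\supset K$,
\[
\lim_{t\uparrow0}\|\nabla u(t)\|_{L^2(V)}=\infty .
\]
\item\label{m3} For every open set $\Omega$ with $\overline\Omega\cap K=\emptyset$, $u(t)$ has a limit $u(0)$ in $H^1(\Omega)$ as $t\uparrow0$, and
\[
\sup_{t\in(-T,0]}\|u(t)\|_{H^1(\Omega)}<\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives some additional information.
\begin{enumerate}[{\rm (i)}]
\item For every $\delta>0$, the norm in property~\eqref{m1} lies between $|t|^{-\frac1\alpha+\delta}$ and $C|t|^{-\frac1\alpha}$ when $t$ is close to $0$. See~\eqref{decay} and~\eqref{lower}.
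\item The solution has the form $u=(A(x)-\alpha t)^{-\lambda/\alpha}e^{w}+\varepsilon$, where $A\ge0$ vanishes exactly on $K$. As $t\uparrow0$, we have $w(t)\to0$ in $W^{1,\infty}(\R^N)$ and $\varepsilon(t)\to0$ in $H^1(\R^N)$.
\end{enumerate}
\end{rem}

We keep the general plan of~\cite{CHM}, which originates in~\cite{CMZ1,CMZ2}. One starts from the solution $U_0=(A(x)-\alpha t)^{-\lambda/\alpha}$ of the ODE $\partial_tU_0=\lambda|U_0|^\alpha U_0$. One improves it by means of the linearized ODE, until the error is $O(|t|^\sigma)$ with $\sigma$ so large that a potential of size $1/|t|$ does no harm. One then solves for the remainder. We carry out both steps differently.

For the ansatz, we take $A$ flat on $K$, rather than vanishing to a finite order. Space derivatives then cost only an arbitrarily small power of $|t|$, so they need not be counted. Moreover, we correct the logarithm of $U_0$, as in WKB expansions. The nonlinearity becomes an exponential, and the induction reduces to the two formulas~\eqref{z} and~\eqref{newR}.

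For the remainder, \cite{CHM} uses a sequence of solutions, energy estimates and a compactness argument. We use instead Kato's fixed-point argument~\cite{Kato}, in Strichartz norms with a weight in time. Such weighted norms were used by Le Coz, Li and Tsai~\cite{LLT} to construct trains of fast solitons, and our large exponent $\sigma$ plays the role of their large relative speed. The homogeneity of the nonlinearity provides a gradient estimate (Lemma~\ref{grad}) which treats all values of $\alpha$ at once. Apart from Sobolev's and Poincar\'e's inequalities, the only results that we quote are Strichartz's estimates.

Section~\ref{sPre} contains notation and elementary estimates. The ansatz is built in Section~\ref{sAns} and is corrected to an exact solution in Section~\ref{sSol}. Theorem~\ref{main} is deduced in Section~\ref{sProof}.

\section{Notation and preliminary estimates}\label{sPre}

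We write $\jx=(1+|x|^2)^{1/2}$ and $\partial_j=\partial_{x_j}$. For $\xi,\xi'\in\C^N$, we set $\xi\cdot\xi'=\sum_j\xi_j\xi'_j$, without complex conjugation.

\subsection{The nonlinearity}
The map $f(u)=|u|^\alpha u$ is $C^1$ from $\R^2$ to $\R^2$, and its real differential satisfies $|df(u)v|\le(\alpha+1)|u|^\alpha|v|$. Hence
\begin{equation}\label{lip}
|f(u)-f(v)|\le(\alpha+1)\max\{|u|,|v|\}^\alpha\,|u-v| .
\end{equation}

\begin{lem}\label{grad}
Let $U\in C^1(\R^N,\C\setminus\{0\})$ satisfy $|\nabla U|\le\kappa|U|$, and let $\varepsilon\in W^{1,\alpha+2}(\R^N)$. Then
\[
|\nabla[f(U+\varepsilon)-f(U)]|\le C(|U|^\alpha+|\varepsilon|^\alpha)(|\nabla\varepsilon|+\kappa|\varepsilon|)\quad\text{a.e.,}
\]
where $C$ depends only on $N$ and $\alpha$.
\end{lem}

\begin{proof}
For $c,u\in\C$ and $\tau\in\R$, we have $f(e^{\tau c}u)=e^{\tau(c+\alpha\Re c)}f(u)$. Differentiating at $\tau=0$ gives $df(u)(cu)=(c+\alpha\Re c)f(u)$. Take $c=\partial_jU/U$, so that $\partial_jU=cU$ and $\partial_j(U+\varepsilon)=c(U+\varepsilon)+(\partial_j\varepsilon-c\varepsilon)$. By the chain rule,
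\[
\partial_j[f(U+\varepsilon)-f(U)]=(c+\alpha\Re c)[f(U+\varepsilon)-f(U)]+df(U+\varepsilon)(\partial_j\varepsilon-c\varepsilon).
\]
We conclude with~\eqref{lip} and $|c|\le\kappa$.
\end{proof}

\subsection{Strichartz's estimates}\label{ssStr}
Let $r=\alpha+2$ and $q=\frac{4r}{N\alpha}$, so that $\frac2q=N(\frac12-\frac1r)$. Assumption~\eqref{alpha} implies that $q\ge2$ and that $H^1(\R^N)\hookrightarrow L^r(\R^N)$. For $t<0$, consider the Banach spaces
\begin{align*}
X_t&=L^\infty((t,0),L^2(\R^N))\cap L^q((t,0),L^r(\R^N)),\\
Y_t&=L^1((t,0),L^2(\R^N))+L^{q'}((t,0),L^{r'}(\R^N)),
\end{align*}
with the usual norms of an intersection and of a sum. Note that $|F|\le|G|$ implies $\|F\|_{Y_t}\le\|G\|_{Y_t}$, as one sees by multiplying a decomposition of $G$ by $F/G$. Set
\[
\Du F(s)=\int_0^se^{i(s-\tau)\Delta}F(\tau)\,d\tau .
\]
Strichartz's estimates (see~\cite[Theorem~2.3.3]{Caz}, and~\cite{KT} if $q=2$) state that for every $F\in Y_t$, we have $\Du F\in C([t,0],L^2(\R^N))$ and
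\begin{equation}\label{str}
\|\Du F\|_{X_t}\le C\|F\|_{Y_t},
\end{equation}
where $C$ depends only on $N$ and $\alpha$.

\subsection{Orders of vanishing at $t=0$}\label{ssSym}
Let $Q=(-1,0)\times\R^N$. Given $m\in\Z$, we denote by $\Sy_m$ the vector space of all $g\in C^\infty(Q,\C)$ such that
\[
|\partial_x^\beta g|\le C_{\beta,\delta}\,|t|^{m-\delta}\quad\text{on }Q
\]
for every multi-index $\beta$ and every $\delta>0$. We use three rules.
\begin{enumerate}[{\rm (a)}]
\item\label{ra} $\Sy_m$ is stable under $\Re$ and $\partial_j$. Moreover, $\Sy_{m+1}\subset\Sy_m$ and $\Sy_m\Sy_n\subset\Sy_{m+n}$.
\item\label{rb} If $m\ge0$ and $g\in\Sy_m$, then $Ig(t,x):=\int_t^0g(s,x)\,ds$ belongs to $\Sy_{m+1}$, and $\partial_tIg=-g$.
\item\label{rc} If $g\in\Sy_1$ is real valued and $\phi\in C^\infty(\R)$, then $\phi(g)\in\Sy_0$.
\end{enumerate}
The first two follow from Leibniz's rule and differentiation under the integral sign. The third follows from the chain rule, since $g$ and all its space derivatives are bounded.

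\section{The blow-up ansatz}\label{sAns}

In this section, constants are independent of $(t,x)$ but may depend on all other data.

\subsection{The profile $U_0$}
Recall that there is a smooth function $Z_0\ge0$ whose zero set is $K$. Indeed, write $\R^N\setminus K$ as a countable union of open balls $\{\psi_n>0\}$ with $0\le\psi_n\in C^\infty_c(\R^N)$, and take $Z_0=\sum_n2^{-n}\psi_n/\|\psi_n\|_{C^n}$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $K$, and supported in a closed ball $B$. Then $Z=\chi Z_0+1-\chi$ is nonnegative, vanishes exactly on $K$, and equals $1$ outside $B$. We set
\[
A=\jx^{N\alpha}h(Z),\qquad\text{where }h(y)=e^{-1/y}\text{ for }y>0\text{ and }h(0)=0 .
\]
The function $A$ is smooth and has the following properties:
\begin{align}
|\partial_x^\beta A|&\le C_{\beta,\delta}(A+A^{1-\delta})&&\text{on $\R^N$, for all $\beta$ and $0<\delta<1$,}\label{A1}\\
A(x)&\le C_k|x-x_0|^k&&\text{if $x_0\in K$, $|x-x_0|\le1$ and $k>0$,}\label{A2}\\
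A(x)&\ge c_\Omega\jx^{N\alpha}&&\text{on $\Omega$, with $c_\Omega>0$, if $\overline\Omega\cap K=\emptyset$.}\label{A3}
\end{align}
To see this, note that $h^{(n)}(y)/h(y)$ is a polynomial in $1/y$, so that $|h^{(n)}|\le C_{n,\delta}h^{1-\delta}$. This gives~\eqref{A1} on $B$. Outside $B$, it holds because $A=e^{-1}\jx^{N\alpha}$. Next, \eqref{A2} follows from $Z(x)\le C|x-x_0|$ and $h(y)\le C_ky^k$. Finally, \eqref{A3} holds because $\inf_{\overline\Omega}Z>0$.

On $Q$, we define
\[
W=A-\alpha t=A+\alpha|t|,\qquad \ell=-\frac\lambda\alpha\log W,\qquad U_0=e^\ell .
\]
Thus $\partial_t\ell=\lambda/W$ and, since $\Re\lambda=1$, $|U_0|^\alpha=1/W$. Using $W\ge\alpha|t|$ on $B$ and $W\ge A$ outside $B$, we see that
\begin{equation}\label{decay}
|U_0|\le C|t|^{-\frac1\alpha}\jx^{-N},\qquad\text{hence}\qquad\|U_0(t)\|_{L^2}\le C|t|^{-\frac1\alpha}.
\end{equation}

\begin{lem}\label{symb}
We have $\partial_j\ell\in\Sy_0$ for $1\le j\le N$, and $1/W\in\Sy_{-1}$.
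\end{lem}

\begin{proof}
Set $P_\beta=W^{-1}\partial_x^\beta A$. By~\eqref{A1} and $A\le W$, we have $|P_\beta|\le C(1+W^{-\delta})\le C|t|^{-\delta}$ for every $0<\delta<1$. Moreover, if $e_j$ is the $j$-th unit multi-index, then
\[
\partial_j\ell=-\frac\lambda\alpha P_{e_j},\qquad \partial_jP_\beta=P_{\beta+e_j}-P_{e_j}P_\beta,\qquad\partial_j\frac1W=-\frac{P_{e_j}}W .
\]
Therefore, every space derivative of $\partial_j\ell$ is a polynomial in the functions $P_\beta$, and every space derivative of $1/W$ is such a polynomial multiplied by $1/W$. The result follows, since $1/W\le(\alpha|t|)^{-1}$ and $\delta$ is arbitrarily small.
\end{proof}

\subsection{The refined ansatz}
If $U=e^{\ell+w}$ with $w$ smooth, then $|U|^\alpha=e^{\alpha\Re w}/W$, and so
\begin{equation}\label{err}
\Err:=\partial_tU-i\Delta U-\lambda f(U)=U\,R(w),
\end{equation}
where
\[
R(w)=\partial_tw-\frac\lambda W\bigl(e^{\alpha\Re w}-1\bigr)-i\Delta(\ell+w)-i\nabla(\ell+w)\cdot\nabla(\ell+w).
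\]

\begin{lem}\label{iter}
For every integer $m\ge0$, there exists $w\in\Sy_1$ such that $R(w)\in\Sy_m$.
\end{lem}

\begin{proof}
For $m=0$, the choice $w=0$ works, by Lemma~\ref{symb}. Suppose that $w\in\Sy_1$ and $G:=R(w)\in\Sy_m$, and set
\begin{equation}\label{z}
z=IG-\frac{\alpha\lambda}W\,\Re(I^2G).
\end{equation}
Then $z\in\Sy_{m+1}$, by rules~\eqref{ra} and~\eqref{rb} and Lemma~\ref{symb}. Since $\partial_t(1/W)=\alpha/W^2$ and $\Re\lambda=1$,
\[
\partial_tz=-G+\frac{\alpha\lambda}W\Bigl(\Re(IG)-\frac\alpha W\Re(I^2G)\Bigr)=-G+\frac{\alpha\lambda}W\Re z .
\]
With $a=\alpha\Re w\in\Sy_1$ and $b=\alpha\Re z\in\Sy_{m+1}$, it follows that
\begin{equation}\label{newR}
R(w+z)=-\frac\lambda W\bigl(e^{a+b}-e^a-b\bigr)-i\Delta z-i\nabla(2\ell+2w+z)\cdot\nabla z .
\end{equation}
The last two terms belong to $\Sy_{m+1}$. For the first one, write $e^y-1=y\phi_1(y)$ and $e^y-1-y=y^2\phi_2(y)$ with $\phi_1,\phi_2\in C^\infty(\R)$. By rules~\eqref{ra} and~\eqref{rc},
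\[
e^{a+b}-e^a-b=ab\,\phi_1(a)\phi_1(b)+b^2\phi_2(b)\in\Sy_{m+2}.
\]
Since $1/W\in\Sy_{-1}$, we conclude that $R(w+z)\in\Sy_{m+1}$. As $w+z\in\Sy_1$, the induction is complete.
\end{proof}

\begin{prop}\label{ansatz}
Given $\sigma>0$, there exist $w\in\Sy_1$ and $T_0\in(0,1)$ such that $U=U_0e^w$ and its error $\Err$ satisfy
\begin{gather}
e^{-1}|U_0|\le|U|\le e|U_0|,\qquad|U|^\alpha\le\frac{e^\alpha}{\alpha|t|},\qquad|\nabla U|\le\frac{|U|}{|t|},\label{U1}\\
\|\Err(t)\|_{H^1}\le|t|^{\sigma+1},\label{U2}
\end{gather}
for $-T_0\le t<0$. Moreover, $U\in C((-T_0,0),H^1(\R^N))$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{iter} with $m\ge\sigma+3+\frac1\alpha$. We have $|w|\le C|t|^{1/2}$ and $|\nabla(\ell+w)|\le C|t|^{-1/2}$, so~\eqref{U1} holds if $T_0$ is small. By~\eqref{err} and~\eqref{U1}, $|\Err|+|\nabla\Err|\le C|t|^{m-\frac32}|U_0|$. In view of~\eqref{decay}, this gives $\|\Err(t)\|_{H^1}\le C|t|^{\sigma+\frac32}$, and~\eqref{U2} follows after decreasing $T_0$. The continuity of $U$ in $H^1$ follows from~\eqref{decay}, \eqref{U1} and dominated convergence.
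\end{proof}

\section{Construction of the solution}\label{sSol}

We now look for a solution of~\eqref{NLS} of the form $U+\varepsilon$. The constants in~\eqref{U1} and~\eqref{U2} do not depend on $\sigma$. This allows us to choose $\sigma$ first, and the ansatz afterwards.

\begin{prop}\label{exact}
There is $\sigma>0$, depending only on $N$, $\alpha$ and $\mu$, with the following property. If $U$ and $T_0$ are given by Proposition~$\ref{ansatz}$, then there exist $T\in(0,T_0]$ and $\varepsilon\in C([-T,0],H^1(\R^N))$ such that $u=U+\varepsilon$ solves~\eqref{NLS} on $(-T,0)$ and
\begin{equation}\label{eps}
\|\varepsilon(t)\|_{H^1}\le2|t|^\sigma,\qquad -T\le t\le0 .
\end{equation}
\end{prop}

\begin{proof}
In this proof, $C$ depends only on $N$, $\alpha$ and $\mu$. Let $\sigma\ge2/\alpha$ and $0<T\le T_0$, to be fixed below. Set
\[
[v]_\nu=\sup_{-T\le t<0}|t|^{-\nu}\|v\|_{X_t},\qquad
\Ball=\bigl\{\varepsilon\in X_{-T};\ [\varepsilon]_{\sigma+1}\le1,\ [\nabla\varepsilon]_\sigma\le1\bigr\}.
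\]
The set $\Ball$ is complete for the distance $[\varepsilon_1-\varepsilon_2]_{\sigma+1}$, because the bound on the gradient passes to the limit by weak-$\star$ lower semicontinuity. Each $\varepsilon\in\Ball$ satisfies~\eqref{eps} for a.e.\ $t$. By Sobolev's inequality,
\begin{equation}\label{small}
\|\varepsilon(t)\|_{L^r}^\alpha\le C|t|^{\alpha\sigma}\le C|t|^2\quad\text{for a.e.\ }t\in(-T,0).
\end{equation}
We show that
\[
\Phi(\varepsilon)=\Du\bigl(\lambda[f(U+\varepsilon)-f(U)]-\Err\bigr)
\]
defines a contraction of $\Ball$.

Let $\varepsilon_1,\varepsilon_2\in\Ball$ and $\eta=|\varepsilon_1|+|\varepsilon_2|$. We claim that for $\nu\ge\sigma$, $n\in\{0,1\}$ and $-T\le t<0$,
\begin{equation}\label{key}
\bigl\|\,|s|^{-n}(|s|^{-1}+\eta^\alpha)\,v\,\bigr\|_{Y_t}\le C\Bigl(\frac1\sigma+T\Bigr)|t|^\nu\,[v]_{\nu+n},
\end{equation}
where $s$ denotes the time variable. Indeed, on the one hand,
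\[
\int_t^0|s|^{-n-1}\|v(s)\|_{L^2}\,ds\le[v]_{\nu+n}\int_t^0|s|^{\nu-1}ds\le\frac1\sigma|t|^\nu[v]_{\nu+n}.
\]
On the other hand, H\"older's inequality with $\frac1{r'}=\frac\alpha r+\frac1r$, estimate~\eqref{small}, and the inequalities $q'\le q$ and $T\le1$ give
\[
\bigl\|\,|s|^{-n}\eta^\alpha v\,\bigr\|_{L^{q'}((t,0),L^{r'})}\le CT\|v\|_{L^q((t,0),L^r)}\le CT|t|^\nu[v]_{\nu+n}.
\]
This proves~\eqref{key}.

By~\eqref{lip}, Lemma~\ref{grad} and~\eqref{U1}, we have the pointwise bounds
\begin{align*}
|f(U+\varepsilon_1)-f(U+\varepsilon_2)|&\le C(|s|^{-1}+\eta^\alpha)\,|\varepsilon_1-\varepsilon_2|,\\
|\nabla[f(U+\varepsilon_1)-f(U)]|&\le C(|s|^{-1}+\eta^\alpha)\,(|\nabla\varepsilon_1|+|s|^{-1}|\varepsilon_1|).
\end{align*}
We apply~\eqref{key} with $(\nu,n)=(\sigma+1,0)$ to the first line, and with $(\nu,n)=(\sigma,0)$ and $(\sigma,1)$ to the two terms of the second line. In addition, $\|\Err\|_{L^1((t,0),H^1)}\le T|t|^{\sigma+1}$ by~\eqref{U2}. Since $\Du$ commutes with $\nabla$, estimate~\eqref{str} yields
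\begin{align*}
[\Phi(\varepsilon_1)-\Phi(\varepsilon_2)]_{\sigma+1}&\le C_1\Bigl(\frac1\sigma+T\Bigr)[\varepsilon_1-\varepsilon_2]_{\sigma+1},\\
[\Phi(\varepsilon_1)]_{\sigma+1}+[\nabla\Phi(\varepsilon_1)]_\sigma&\le C_1\Bigl(\frac1\sigma+T\Bigr),
\end{align*}
where we took $\varepsilon_2=0$ for the second estimate, and where $C_1=C_1(N,\alpha,\mu)$. It also follows that $\Phi(\varepsilon_1)\in C([-T,0],H^1(\R^N))$.

We now fix $\sigma=\max\{2/\alpha,4C_1\}$, and then $T=\min\{T_0,1/(4C_1)\}$. With these choices, $\Phi$ is a strict contraction of $\Ball$. Its fixed point $\varepsilon$ is continuous in $H^1$, satisfies~\eqref{eps}, and solves
\[
\partial_t\varepsilon=i\Delta\varepsilon+\lambda[f(U+\varepsilon)-f(U)]-\Err
\]
in the sense of distributions. Adding~\eqref{err}, we see that $u=U+\varepsilon\in C((-T,0),H^1(\R^N))$ solves~\eqref{NLS}. Since $f$ is continuous from $H^1$ to $L^{r'}\hookrightarrow H^{-1}$, the equation holds in $C((-T,0),H^{-1}(\R^N))$.
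\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sProof}

Let $u=U+\varepsilon$ be given by Proposition~\ref{exact}. By~\eqref{eps}, $\varepsilon(t)$ is bounded in $H^1(\R^N)$ and tends to $0$ as $t\uparrow0$. Thus it suffices to check properties~\eqref{m1} and~\eqref{m3} for $U$.

Let $x_0\in K$, $\rho>0$ and $k>N\alpha/2$. By~\eqref{A2}, we have $W\le C|t|$ on the ball $|x-x_0|<|t|^{1/k}$, so that $|U|\ge c|t|^{-1/\alpha}$ there by~\eqref{U1}. Hence, as soon as $|t|^{1/k}\le\rho$,
\begin{equation}\label{lower}
\|U(t)\|_{L^2(|x-x_0|<\rho)}\ge c|t|^{-\frac1\alpha+\frac N{2k}},
\end{equation}
with $c>0$. The exponent is negative, which proves~\eqref{m1}.

Next, let $\Omega$ be open with $\overline\Omega\cap K=\emptyset$. By~\eqref{A3} and~\eqref{A1}, we have on $(-T,0)\times\Omega$
\[
|U_0|\le A^{-\frac1\alpha}\le C\jx^{-N},\qquad|\nabla\ell|\le C\frac{|\nabla A|}A\le C .
\]
Since $|w|+|\nabla w|\le C|t|^{1/2}$, it follows that $|U|+|\nabla U|\le C\jx^{-N}$ on this set. Moreover, $U(t)$ and $\nabla U(t)$ converge pointwise on $\Omega$ to $A^{-\lambda/\alpha}$ and its gradient as $t\uparrow0$. Property~\eqref{m3} follows by dominated convergence, with $u(0)=A^{-\lambda/\alpha}$.

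Finally, let $V\supset K$ be open, and let $\zeta\in C^\infty_c(V)$ be equal to $1$ in a neighborhood of $K$. The closure of the open set $\Omega=\{\nabla\zeta\ne0\}$ does not meet $K$. By Poincar\'e's inequality in a ball containing the support of $\zeta$,
\[
\|\zeta u(t)\|_{L^2}\le C\|\nabla(\zeta u(t))\|_{L^2}\le C\|\nabla u(t)\|_{L^2(V)}+C\|u(t)\|_{L^2(\Omega)} .
\]
The left-hand side tends to infinity by~\eqref{m1}, and the last term is bounded by~\eqref{m3}. This proves~\eqref{m2}, and the theorem. \qed

\begin{rem}
The upper bound on $\alpha$ is used only through the embedding $H^1\hookrightarrow L^r$ and estimate~\eqref{str}. In the critical case $(N-2)\alpha=4$, estimate~\eqref{str} is the endpoint estimate of~\cite{KT}, and the rest of the proof is unchanged. That the theorem extends to this case was already pointed out, with a sketch of a different argument, in~\cite[Remark~5.1]{CHM}.
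\end{rem}

\end{document}
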